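\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Conventions}
\newtheorem{assu}{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[$\G_{a}^{3}$-structures on del Pezzo fibrations: an elementary proof]
{An elementary proof of Nagaoka's theorem on $\G_{a}^{3}$-structures on del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Nagaoka's theorem that the del Pezzo fibrations carrying a $\G_{a}^{3}$-structure are exactly the $\P^{2}$-bundles over $\P^{1}$, including the description of the boundary divisors.
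\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

All varieties are defined over $\C$, and $\G_{a}^{n}$ denotes the additive group of $\C^{n}$.
Our subject is the compactifications of this group to which its translations extend.

\begin{defi}[{cf.\ \cite[Definition 2.1]{H-T}}]
Let $D$ be a reduced effective divisor on a variety $X$.
A \textit{$\G_{a}^{n}$-structure on $X$ with boundary divisor $D$} is an action of $\G_{a}^{n}$ on $X$ for which $X \setminus D$ is a single orbit with trivial stabilizers.
\end{defi}

The systematic study of these structures began with B.\ Hassett and Y.\ Tschinkel \cite{H-T}, who determined the smooth projective $3$-folds of Picard number one that carry them.
Z.\ Huang and P.\ Montero \cite{H-M} treated the remaining smooth Fano $3$-folds.

M.\ Nagaoka \cite{Nag} then settled the case of del Pezzo fibrations.
Here a \textit{del Pezzo fibration} is a morphism $f \colon X \to C$ from a smooth projective $3$-fold onto a smooth projective curve, of relative Picard number one, such that $f_{*}\mc{O}_{X}=\mc{O}_{C}$ and $-K_{X}$ is $f$-ample.
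The purpose of this paper is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.2]{Nag}}]\label{thm:main}
For a del Pezzo fibration $f \colon X \to C$ and a reduced effective divisor $D$ on $X$, the two conditions below are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $D$ is the boundary divisor of a $\G_{a}^{3}$-structure on $X$.
\item[\textup{(2)}] $C \cong \P^{1}$, $f$ is a $\P^{2}$-bundle, and $D=D_{1}+D_{2}$, where $D_{1}$ is a sub $\P^{1}$-bundle, $D_{2}$ is a fiber of $f$, and the cone of effective divisors of $X$ is generated by $D_{1}$ and $D_{2}$.
\end{enumerate}
\end{thm}

The proof of $(1) \Rightarrow (2)$ in \cite{Nag} is divided into cases by the degree of a general fiber, and relies on Mori's classification \cite{Mor}.
Degree eight is excluded by two kinds of elementary links and the classification of compactifications of $\A^{3}$ into quadric fibrations.
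The converse is proved by two inductions along elementary links.

Two later results offer shorter ways to exclude the degrees below nine.
J.\ Blanc and E.\ Floris \cite[Lemma 2.2.4]{B-F} deduce from theorems on monodromy that a Mori fiber space over $\P^{1}$ has at least two singular fibers if its general fiber has Picard number at least two.
A.\ Dubouloz, T.\ Kishimoto and P.\ Montero \cite[Proposition 8]{DKM} deduce from Blanchard's lemma that a fibration whose total space has a $\G_{a}^{n}$-structure is a product over the open orbit of the base.
The latter is the closest to our approach: the decomposition \eqref{eq:product} below is a special case of it.
Our way of reading off the Picard number of a fiber from such a product also occurs in the proof of \cite[Lemma 3.2.1]{B-F}.

The point of the present proof is that the only input needed from the theory of group actions can be obtained by differentiating polynomials.
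On the open orbit, $f$ is a polynomial whose partial derivatives lie in $\C \oplus \C f$, so it has degree one.
This gives the product decomposition at once.
We need no case division, elementary link or monodromy argument, and we do not use Blanchard's lemma, the Borel fixed-point theorem or Mori's classification.

In \S \ref{sec:pre} we state the textbook facts that we use and prove two lemmas.
The implication $(1) \Rightarrow (2)$ is proved in \S \ref{sec:12}.
In \S \ref{sec:21} we prove the converse by one formula, which is an instance of the normalized additive actions on toric varieties of I.\ Arzhantsev and E.\ Romaskevich \cite{A-R}.

\begin{NaC}
Fibers are taken scheme-theoretically.
A \textit{sub $\P^{1}$-bundle} of a $\P^{2}$-bundle is a divisor that cuts out a line on every fiber.
We write:
\begin{itemize}
\item $\P(\mc{E})$: the projective bundle $\mathbf{Proj}\, \Sym \mc{E}$ of a locally free sheaf $\mc{E}$.
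\item $V(B)$: the space $H^{0}(X, \mc{O}_{X}(B))$ of a divisor $B$, consisting of $0$ and the rational functions $h$ with $\operatorname{div}(h)+B \geq 0$.
\item $\Lambda_{\mathrm{eff}}(X)$: the cone in $\Pic(X) \otimes_{\Z} \R$ spanned by the effective divisors.
\end{itemize}
\end{NaC}

\section{Preliminaries}
\label{sec:pre}

Besides basic properties of divisors and ampleness, we use the following classical facts.
\begin{enumerate}
\item[(a)] A smooth projective curve dominated by a rational variety is $\P^{1}$ (L\"uroth).
\item[(b)] A smooth projective rational surface of Picard number one is $\P^{2}$ (see \cite[Theorem V.10]{Bea}).
\item[(c)] A vector bundle on $\P^{1}$ is a direct sum of line bundles \cite{Gro}.
\end{enumerate}

Parts (1) and (3) of the first lemma are \cite[Theorem 2.5]{H-T}, and the use of translation-invariant spaces of polynomials also goes back to \cite[\S 2.4]{H-T}.

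\begin{lem}\label{lem:poly}
Let $X$ be a smooth projective $3$-fold with a $\G_{a}^{3}$-structure with boundary divisor $D$.
Identify $X \setminus D$ with $\A^{3}$ so that $\G_{a}^{3}$ acts by translations of the coordinates $z_{1}, z_{2}, z_{3}$.
\begin{enumerate}
\item[\textup{(1)}] The components of $D$ form a basis of $\Pic(X)$.
\item[\textup{(2)}] If a divisor $B$ is supported in $D$, then $V(B)$ is a subspace of $\C[z_{1}, z_{2}, z_{3}]$ that is stable under each $\partial/\partial z_{i}$.
\item[\textup{(3)}] Every effective divisor is linearly equivalent to an effective divisor supported in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $\Pic(\A^{3})=0$ and the units of $\C[z_{1}, z_{2}, z_{3}]$ are constant.

(2) The elements of $V(B)$ are regular on $\A^{3}$.
The connected group $\G_{a}^{3}$ preserves each component of $D$, so $V(B)$ is stable under translations.
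Being finite-dimensional, it also contains the limits of the difference quotients of its elements.

(3) By (1), the given divisor is linearly equivalent to some $B$ supported in $D$, and $V(B) \neq 0$.
By (2), a nonzero element of $V(B)$ of least degree is constant.
Thus $1 \in V(B)$, which means that $B \geq 0$.
\end{proof}

The second lemma takes the place of the degree nine case of \cite[Theorem 3.5]{Mor}.
Its proof is the classical argument for polarizations of degree one, as in \cite{K-O} and \cite{Fuj}.

\begin{lem}\label{lem:bundle}
Let $f \colon X \to \P^{1}$ be a morphism from a smooth projective $3$-fold, and let $H$ be an $f$-ample divisor.
Suppose that $f^{-1}(\A^{1}) \cong \A^{1} \times \P^{2}$ over $\A^{1}$, and that $H$ restricts to $\A^{1} \times l$ for a line $l$.
Then $f$ is a $\P^{2}$-bundle.
\end{lem}

\begin{proof}
The sheaf $\mc{E}=f_{*}\mc{O}_{X}(H)$ is torsion-free, hence locally free, and has rank three.
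Put $S=f^{*}(\infty)$.
The kernel of $\mc{E} \to f_{*}\mc{O}_{S}(H)$ is $f_{*}\mc{O}_{X}(H-S)=\mc{E}(-\infty)$.
So a local basis of $\mc{E}$ at $\infty$ gives linearly independent sections $s_{0}, s_{1}, s_{2}$ of $\mc{O}_{S}(H)$.
We claim that they have no common zero.

Since $H|_{S}$ is ample and $(H^{2} \cdot S)=(l^{2})=1$, the divisor $S$ is prime.
Likewise the zero scheme $Z \subset S$ of $s_{0}$ satisfies $(H \cdot Z)=1$, so it is irreducible and generically reduced.
As a local complete intersection it has no embedded points, and hence it is an integral curve.
A section of $\mc{O}_{S}(H)$ vanishing on $Z$ is a constant multiple of $s_{0}$, so $s_{1}|_{Z}$ and $s_{2}|_{Z}$ are linearly independent.
Each of them has a zero scheme of length one.
If these two schemes were equal, then $s_{2}/s_{1}$ would be regular on $Z$, hence constant.
This proves the claim.

Therefore $f^{*}\mc{E} \to \mc{O}_{X}(H)$ is surjective and defines a morphism $X \to \P(\mc{E})$ over $\P^{1}$.
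It is an isomorphism over $\A^{1}$, and it is finite because $H$ is $f$-ample.
Since $\P(\mc{E})$ is normal, it is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm:main} $(1) \Rightarrow (2)$}
\label{sec:12}

The following setting is fixed throughout this section.

\begin{assu}
The total space of the del Pezzo fibration $f \colon X \to C$ has a $\G_{a}^{3}$-structure with boundary divisor $D$, and $X \setminus D=\A^{3}$ as in Lemma \ref{lem:poly}.
In particular $C \cong \P^{1}$ by (a).
\end{assu}

\begin{lem}\label{lem:linear}
For a suitable coordinate on $C$ and suitable linear coordinates on $\A^{3}$, the fiber $f^{*}(\infty)$ is supported in $D$ and $f|_{\A^{3}}=z_{1}$.
\end{lem}

\begin{proof}
Since $f_{*}\mc{O}_{X}=\mc{O}_{\P^{1}}$, the fibers of $f$ form a complete linear system.
By Lemma \ref{lem:poly} (3), one of them, say $B=f^{*}(\infty)$, is supported in $D$.
Then $f$ is a nonconstant polynomial on $\A^{3}$, and $V(B)=\C \oplus \C f$.
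By Lemma \ref{lem:poly} (2), each $\partial f/\partial z_{i}$ lies in this space.
Its degree is less than that of $f$, so it is constant.
Thus $f$ has degree one.
\end{proof}

\begin{prop}\label{prop:bundle}
The morphism $f$ is a $\P^{2}$-bundle.
\end{prop}

\begin{proof}
Let $\tau_{a}$ be the automorphism of $X$ given by $(a,0,0) \in \G_{a}^{3}$, and put $F=f^{*}(0)$.
By Lemma \ref{lem:linear}, the identity $f \circ \tau_{a}=f+a$ holds on $\A^{3}$, hence on $X$.
So we have an isomorphism
\begin{equation}\label{eq:product}
\A^{1} \times F \longrightarrow f^{-1}(\A^{1}), \qquad (a,p) \longmapsto \tau_{a}(p)
\end{equation}
over $\A^{1}$, with inverse $q \mapsto (f(q), \tau_{-f(q)}(q))$.
In particular $F$ is smooth and irreducible.
It is rational because it contains the plane $\{z_{1}=0\} \subset \A^{3}$.

By \eqref{eq:product}, every curve $\Gamma \subset F$ is the restriction of a divisor on $X$, namely the closure of $\A^{1} \times \Gamma$.
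Since the relative Picard number is one, every divisor on $X$ is numerically equivalent over $C$ to a rational multiple of $-K_{X}$.
Hence $F$ has Picard number one, and $F \cong \P^{2}$ by (b).

Now let $l \subset F$ be a line, and let $H$ be the closure of $\A^{1} \times l$.
As $(H \cdot l)=1$, the divisor $H$ is numerically a positive multiple of $-K_{X}$ over $C$.
Thus it is $f$-ample, and Lemma \ref{lem:bundle} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(1) \Rightarrow (2)$]
By Proposition \ref{prop:bundle}, $\Pic(X)$ has a basis consisting of a tautological class and the class of a fiber.
By Lemma \ref{lem:poly} (1), $D$ has two components $D_{1}$ and $D_{2}$, and they form another basis.
By Lemma \ref{lem:linear}, we may take $D_{2}=f^{*}(\infty)$.
Then $D_{1}$ has degree $\pm 1$ on the fibers.
In particular the prime divisor $D_{1}$ contains no fiber, so it cuts out an effective divisor on each of them, which must be a line.
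Finally, $D_{1}$ and $D_{2}$ generate $\Lambda_{\mathrm{eff}}(X)$ by Lemma \ref{lem:poly} (3).
\end{proof}

\section{Proof of Theorem \ref{thm:main} $(2) \Rightarrow (1)$}
\label{sec:21}

We choose homogeneous coordinates adapted to $D$ and write down the action.

\begin{proof}[Proof of Theorem \ref{thm:main} $(2) \Rightarrow (1)$]
Since $D_{1}$ has degree one on the fibers, $X=\P(\mc{E})$ for $\mc{E}=f_{*}\mc{O}_{X}(D_{1})$.
By (c), we can write $\mc{E}=\bigoplus_{i=0}^{2}\mc{O}_{\P^{1}}(-d_{i})$.
The classes of $D_{1}$ and $D_{2}$ are linearly independent and generate $\Lambda_{\mathrm{eff}}(X)$, so
\[
H^{0}(\P^{1}, \mc{E}(-1))=H^{0}(X, \mc{O}_{X}(D_{1}-D_{2}))=0.
\]
Hence $d_{i} \geq 0$ for all $i$.
The section of $\mc{E}$ defining $D_{1}$ is therefore a nonzero constant vector in the sum of the trivial summands.
After a change of basis in that sum, we may assume that $d_{0}=0$ and that this section generates the summand of index $0$.

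In the standard coordinates on a scroll \cite[Chapter 2]{Rei}, $X$ is the quotient of $(\A^{2} \setminus \{0\}) \times (\A^{3} \setminus \{0\})$ by the $\G_{m}^{2}$-action
\[
(\lambda, \mu) \cdot (t_{0}, t_{1}; x_{0}, x_{1}, x_{2})
=(\lambda t_{0}, \lambda t_{1};\, \mu x_{0}, \lambda^{d_{1}}\mu x_{1}, \lambda^{d_{2}}\mu x_{2}),
\]
and $D_{1}=\{x_{0}=0\}$.
We choose the coordinates on $\P^{1}$ so that $D_{2}=\{t_{0}=0\}$.
Let $(a_{0}, a_{1}, a_{2}) \in \G_{a}^{3}$ send $(t_{0}, t_{1}; x_{0}, x_{1}, x_{2})$ to
\[
(t_{0},\ t_{1}+a_{0}t_{0};\ x_{0},\ x_{1}+a_{1}t_{0}^{d_{1}}x_{0},\ x_{2}+a_{2}t_{0}^{d_{2}}x_{0}).
\]
As $d_{1}, d_{2} \geq 0$, this is a regular action on $(\A^{2} \setminus \{0\}) \times (\A^{3} \setminus \{0\})$.
It commutes with $\G_{m}^{2}$, so it descends to $X$.
Setting $t_{0}=x_{0}=1$ identifies $X \setminus D$ with $\A^{3}$, on which $\G_{a}^{3}$ acts by translating $(t_{1}, x_{1}, x_{2})$.
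This is a $\G_{a}^{3}$-structure with boundary divisor $D$.
\end{proof}

\begin{thebibliography}{DKM}

\bibitem[AR]{A-R}
I.~Arzhantsev and E.~Romaskevich,
\emph{Additive actions on toric varieties},
Proc. Amer. Math. Soc. \textbf{145} (2017), 1865--1879.

\bibitem[Bea]{Bea}
A.~Beauville,
\emph{Complex algebraic surfaces}, 2nd ed.,
London Math. Soc. Student Texts 34, Cambridge Univ. Press, 1996.

\bibitem[BF]{B-F}
J.~Blanc and E.~Floris,
\emph{Connected algebraic groups acting on Fano fibrations over $\P^{1}$},
arXiv:2011.04940.

\bibitem[DKM]{DKM}
A.~Dubouloz, T.~Kishimoto and P.~Montero,
\emph{Del Pezzo quintics as equivariant compactifications of vector groups},
arXiv:2209.04152.

\bibitem[Fuj]{Fuj}
T.~Fujita,
\emph{On the structure of polarized varieties with $\Delta$-genera zero},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 103--115.

\bibitem[Gro]{Gro}
A.~Grothendieck,
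\emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann},
Amer. J. Math. \textbf{79} (1957), 121--138.

\bibitem[HT]{H-T}
B.~Hassett and Y.~Tschinkel,
\emph{Geometry of equivariant compactifications of $\G_{a}^{n}$},
Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

\bibitem[HM]{H-M}
Z.~Huang and P.~Montero,
\emph{Fano threefolds as equivariant compactifications of the vector group},
Michigan Math. J. \textbf{69} (2020), no.~2; arXiv:1802.08090.

\bibitem[KO]{K-O}
S.~Kobayashi and T.~Ochiai,
\emph{Characterizations of complex projective spaces and hyperquadrics},
J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Mor]{Mor}
S.~Mori,
\emph{Threefolds whose canonical bundles are not numerically effective},
Ann. of Math. (2) \textbf{116} (1982), 133--176.

\bibitem[Nag]{Nag}
M.~Nagaoka,
\emph{$\G_{a}^{3}$-structures on del Pezzo fibrations},
arXiv:1912.02524.

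\bibitem[Rei]{Rei}
M.~Reid,
\emph{Chapters on algebraic surfaces},
in: Complex algebraic geometry (Park City, UT, 1993), IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 3--159.

\end{thebibliography}

\end{document}
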